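\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tl}{\underline{T}}
\newcommand{\Tu}{\overline{T}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp rates for the Canadisation of American options driven by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleinert and van Schaik \cite{KvS} proved that their variation of Carr's Canadisation algorithm converges, without a rate. We determine the rate for L\'evy processes whose small jumps have a monotone density and satisfy a mild integrability condition. No Gaussian part is needed: the $\beta$-class, CGMY, variance gamma and normal inverse Gaussian processes and all jump diffusions are covered. For the American put, and for any other bounded semiconvex payoff, the error with $n$ steps per unit of time is $O(1/n)$ locally in $L^1$, and at each spot it is $O(1/n)$ for almost every expiry date. If the process is sufficiently smoothing, the bound holds uniformly. The order $1/n$ cannot be improved, and there are meromorphic processes for which the uniform error is of order $n^{-1/2}$. We also give a rate for every bounded, uniformly continuous payoff. The main tool is a coupling which shows that the option value is semiconvex in the expiry date.
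\end{abstract}

\noindent
{\footnotesize L\'evy processes, optimal stopping, Canadisation, rate of convergence}

\section{Introduction}

Throughout, $X$ is a real valued L\'evy process with $\E[e^{\ii zX_t}]=e^{-t\Psi(z)}$, where
\[ \Psi(z)=\frac{\sigma^2}{2}z^2-\ii\mu z+\int_\R\left(1-e^{\ii zy}+\mathbf 1_{\{|y|<1\}}\ii zy\right)\Pi(dy). \]
A subscript in $\PP_x$ or $\E_x$ indicates that $X_0=x$. Given a bounded continuous payoff $f$ and a discount rate $r\ge0$, the value of the American option with expiry date $T$ is
\begin{equation}\label{def_v}
v(T,x)=\sup_{\tau\le T}\E_x\left[e^{-r\tau}f(X_\tau)\right],
\end{equation}
where $\tau$ runs through the stopping times of $X$. The leading example is the put, $f(x)=(K-e^x)^+$.

Carr \cite{Carr} approximates (\ref{def_v}) by replacing $T$ with a sum of independent exponential times of mean $1/n$. Bouchard et al.\ \cite{BET} proved that this `Canadisation' converges. Kleinert and van Schaik \cite{KvS} allow exercise only at the points of the resulting random grid. This makes each step explicit for the meromorphic L\'evy processes of \cite{KKP}. Their main result, Theorem 3.1 in \cite{KvS}, is pointwise convergence to $v$.

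This paper is concerned with the speed of that convergence. Remark 3.5 in \cite{BET} bounds the error through a modulus of continuity in time. Such a bound cannot go below $n^{-1/2}$, which is the standard deviation of the random expiry date. Levendorski\u{\i} \cite{Lev} studies Carr's method for barrier options, where the boundary is given. Canadisation is also a backward Euler scheme, and Nochetto et al.\ \cite{NSV} give first order bounds for such schemes in a Hilbert norm, for angle-bounded operators and data in the domain of the operator. Those bounds are not pointwise, and angle-boundedness fails for every process of bounded variation with a drift. For the binomial method in the Black \& Scholes model, Lamberton \cite{Lam} obtains first order up to logarithms from estimates of $\partial_T^2v$.

We too relate the error to $\partial^2_Tv$, but we use no regularity of the exercise boundary. Instead we show that $v$ is semiconvex in $T$ whenever the small jumps of $X$ have a monotone density, as is the case for every meromorphic process. For diffusions, regularity in $T$ is classically obtained by Brownian scaling, cf.\ \cite{JLL}; see \cite{ACM} for semiconvexity in time in obstacle problems with smooth data. A L\'evy process has no scaling in general. Our substitute is that the quantiles of a monotone L\'evy density are convex in the reciprocal of the speed at which the process is run.

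The outcome is Theorem \ref{main}. For the put it gives first order convergence in the mean and almost everywhere, and uniformly under either of two smoothing conditions. One might hope for the order $1/n$ at every point and for every meromorphic process. This is false, and without monotonicity even the bound in the mean is false, cf.\ Proposition \ref{sharp}.

Section \ref{sec_alg} recalls the algorithm and derives a recursion for its error. Section \ref{sec_main} contains the main result and its proof. Section \ref{sec_put} treats the put in concrete models and shows that the rates are sharp. Two estimates which need more information about the transition kernel are proved in Appendix \ref{app}.

\section{The algorithm and comparison with the exact value}\label{sec_alg}

Let $\xi^{(n)}$ be exponential with mean $1/n$ and independent of $X$. The algorithm of \cite{KvS} is
\[ V^{(n)}_0=f,\qquad V^{(n)}_k(x)=\max\left\{f(x),\,e^{-r/n}\E_x\left[V^{(n)}_{k-1}(X_{\xi^{(n)}})\right]\right\}. \]

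Write $v(t)=v(t,\cdot)$, $P_t\phi(x)=\E_x[\phi(X_t)]$ and $Q_t=e^{-rt}P_t$. Let $A$ be the generator of $(Q_t)$ on the bounded, uniformly continuous functions, and $A^*$ its formal adjoint. The operators $Q_t$ contract both of the norms
\[ \|\phi\|=\sup_x|\phi(x)|,\qquad \|\phi\|_*=\sup_y\int_y^{y+1}|\phi(x)|\,dx. \]
For $h>0$ let $0=T_0<T_1<\dots$ be the grid generated by an independent Poisson process of rate $1/h$, so that $T_k$ has mean $kh$ and variance $kh^2$. With $R=(I-hA)^{-1}$ we have $R^k=\E[Q_{T_k}]$. It is convenient to work with
\[ U_0=f,\qquad U_k=\max\{f,RU_{k-1}\}. \]
If $n>r$ and $h=1/(n-r)$, then $R\phi(x)=(1-r/n)\E_x[\phi(X_{\xi^{(n)}})]$, and therefore
\begin{equation}\label{VU}
\|V^{(n)}_k-U_k\|\le \frac{kr^2}{2n^2}\|f\|.
\end{equation}
Since $v(t)\ge f$ and $Q_sv(t)\le v(t+s)$, induction gives
\begin{equation}\label{info}
U_k\le\E[v(T_k)].
\end{equation}
This is the upper bound of Theorem 3.1 in \cite{BET}.

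Let $\cC$ be the set of $1$-Lipschitz functions $\phi$ such that $|\phi|\le1$ and $\phi(x)+x^2/2$ is convex. A bounded semiconvex function is Lipschitz, and hence a positive multiple of a member of $\cC$. For the put, $f/K\in\cC$. The class $\cC$ is preserved by suprema and by convolution with subprobability measures. So if $f\in\cC$, then $v(t)\in\cC$ for all $t$. Also, $t\mapsto v(t)$ is then non-decreasing and continuous in $\|\cdot\|$, and the exercise regions $\cS(t)=\{x\,|\,v(t,x)=f(x)\}$ decrease in $t$.

Every smooth $\phi\in\cC$ satisfies $A\phi\ge-c_0$, where $c_0=r+|\mu|+\sigma^2/2+2\int(1\wedge y^2)\,\Pi(dy)$. By mollification,
\begin{equation}\label{c0}
Q_s\phi\ge\phi-c_0s\qquad\text{for all }\phi\in\cC,\ s\ge0.
\end{equation}
The next lemma is a version of the early exercise premium formula, together with a bound of Lewy--Stampacchia type (cf.\ \cite{MM}).

\begin{lemma}\label{lem_g}
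Let $f\in\cC$ and $g^\delta(t)=(v(t+\delta)-Q_\delta v(t))/\delta$. Then $0\le g^\delta\le c_0$, the function $g^\delta$ is non-increasing in $t$, and $g^\delta(t,x)\to0$ as $\delta\downarrow0$ if $x\notin\cS(t)$. Furthermore
\begin{equation}\label{eep}
v(t)=Q_tf+\lim_{\delta\downarrow0}\int_0^tQ_{t-s}g^\delta(s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Dynamic programming and the strong Markov property give
\[ \delta g^\delta(t,x)=\sup_\tau\E_x\left[\mathbf 1_{\{\tau<\delta\}}e^{-r\tau}\big(f-Q_{\delta-\tau}v(t)\big)(X_\tau)\right]. \]
This is non-negative and non-increasing in $t$. By (\ref{c0}) and $v(t)\ge f$, the integrand is at most $c_0\delta$. If $x\notin\cS(t)$, then $f-Q_sv(t)<0$ on a fixed neighbourhood of $x$ for all small $s$. So $g^\delta(t,x)$ is at most $c_0$ times the probability of leaving that neighbourhood before time $\delta$, which vanishes. Finally, the integral in (\ref{eep}) equals $\delta^{-1}(\int_t^{t+\delta}-\int_0^\delta)Q_{t+\delta-s}v(s)\,ds$, which tends to $v(t)-Q_tf$.
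\end{proof}

\begin{lemma}\label{lem_rec}
Let $f\in\cC$. Suppose that on $(0,\infty)$ the map $t\mapsto v(t)$ is locally Lipschitz in $\|\cdot\|$ and has a pointwise right derivative $v'(t)$. Put
\[ v_k=v(kh),\qquad D_k=v_{k-1}-v_k+hv'(kh). \]
Then $\Gamma_k=\lim_{\delta\downarrow0}hRg^\delta(kh)$ exists for $k\ge1$, and
\begin{gather}
v_k=R(v_{k-1}-D_k)+\Gamma_k,\qquad 0\le\Gamma_k\le c_0hR\mathbf 1_{\cS(kh)},\label{rec}\\
(U_k-v_k)^+\le R(U_{k-1}-v_{k-1})^++RD_k^+,\label{up}\\
v_k-U_k\le c_0h+\sum_{j=1}^kR^{k-j+1}D_j^-.\label{low}
\end{gather}
\end{lemma}

\begin{proof}
As $hAR=R-I$, we have $hRg^\delta(t)\to hRv'(t)-Rv(t)+v(t)$. Together with Lemma \ref{lem_g} this gives (\ref{rec}). Inequality (\ref{up}) follows from $\Gamma_k\ge0$ and $f\le v_k$. Since $U_k\ge RU_{k-1}$,
\[ v_k-U_k\le R\left(v_{k-1}-U_{k-1}+c_0h\mathbf 1_{\cS(kh)}\right)+RD_k^-. \]
On $\cS(kh)$ the expression in brackets is at most $c_0h$, because $v_{k-1}=f\le U_{k-1}$ there. So (\ref{low}) follows by induction.
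\end{proof}

\section{Main result \& proof}\label{sec_main}

Our standing assumption on the jumps is the following.
\begin{itemize}
\item[(M)] $\Pi$ is the sum of a finite measure and a measure $\Pi_0$ with a density that is non-increasing in $|y|$ on each of the two halflines.
\end{itemize}
Put $\Sigma(\eps)^2=\sigma^2+\int_{|y|\le\eps}y^2\,\Pi_0(dy)$. We also assume:
\begin{itemize}
\item[(D)] $\sigma>0$ or $\int_0^1\Sigma(\eps)\eps^{-1}\,d\eps<\infty$.
\end{itemize}
This holds as soon as $\int_{|y|<1}|y|^p\,\Pi(dy)<\infty$ for some $p<2$. The two smoothing conditions are:
\begin{itemize}
\item[(R)] $\int_\R(1+\re\Psi(z))^{-1}\,dz<\infty$;
\item[(L)] for some $\kappa>0$ the measures $t^\kappa\PP(X_t\in\cdot\,)$ are non-decreasing in $t\in(0,1]$.
\end{itemize}
Condition (L) is an inequality of Li--Yau type, cf.\ \cite{LY} and, for jump processes, \cite{WZ}.

\begin{theorem}\label{main}
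Assume (M) and (D), and let $0<\Tl<\Tu$. For $T\in[\Tl,\Tu]$ and integers $k(n)\ge0$ with $|k(n)-nT|\le1$ put
\[ e_n(x)=V^{(n)}_{k(n)}(x)-v(T,x). \]
There is a constant $C$, depending only on $\Psi$, $r$, $\Tl$ and $\Tu$, such that the following holds for all $n\ge1$.
\begin{itemize}
\item[(i)] If $f\in\cC$, then
\[ \inf_xe_n(x)\ge-\frac Cn\qquad\text{and}\qquad\|e_n\|_*\le\frac Cn. \]
Moreover, for each $x\in\R$ we have $e_n(x)=O(1/n)$ for almost every $T$.
\item[(ii)] If $f\in\cC$ and (R) or (L) holds, then $\|e_n\|\le C/n$.
\item[(iii)] If $f$ is any bounded, uniformly continuous function, with modulus of continuity $\omega$, then $\|e_n\|\le C\big(\omega(n^{-1/2})+\|f\|n^{-1/2}\big)$.
\end{itemize}
\end{theorem}

From now on $C$ and $c$ are positive constants which may change from line to line. They do not depend on $f\in\cC$, $h$ or $k$. The heart of the proof is the following estimate for
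\[ \Delta_\delta v(t)=v(t+\delta)-2v(t)+v(t-\delta). \]

\begin{proposition}\label{semi}
Assume (M), let $f\in\cC$ and put $\rho(t)=t^{-1}\Sigma(1\wedge t^{1/8})+t^{-1/2}$. For $t$ in a bounded interval, $0<\delta\le t/2$ and $a\ge0$,
\begin{gather}
\|v(t+\delta)-v(t-\delta)\|\le C\delta t^{-1/2},\label{lip}\\
\big\|P_a\big[(\Delta_\delta v(t))^-\big]\big\|\le C\delta^2\rho(t)\big(1+(a+t)^{-1/2}\big).\label{sc}
\end{gather}
For (\ref{lip}) it suffices that $f$ is $1$-Lipschitz and $|f|\le1$.
\end{proposition}

\begin{proof}
Let $\eps=1\wedge t^{1/8}$ and $\Sigma=\Sigma(\eps)$. Write $X_s=M_s+ds+Y_s$. Here the martingale $M$ consists of the Gaussian part and the compensated jumps of $\Pi_0$ in $[-\eps,\eps]$, and $Y$ is an independent compound Poisson process of rate $\Lambda$. Then $\E[M_1^2]=\Sigma^2$ and
\begin{equation}\label{big}
\Lambda+r+|d|\le C\eps^{-2}\le Ct^{-1/4}.
\end{equation}
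We shall use the standard fact that the value of a stopping problem for a L\'evy process is the same in any filtration in which it is a L\'evy process.

\emph{Step 1: a coupling of all speeds of $M$.} For $u>0$ put
\[ q(u)=\inf\{y>0\,|\,\Pi_0((y,\eps])\le u\},\quad q(-u)=-\inf\{y>0\,|\,\Pi_0([-\eps,-y))\le u\}. \]
By (M) both tails are convex and non-increasing in $y>0$. Hence $|q|$ is convex on each halfline. Let $B$ be a Brownian motion and $\widetilde N$ an independent compensated Poisson measure with Lebesgue intensity. For $\lambda>0$ the process
\[ M^\lambda_s=\sigma\sqrt\lambda\,B_s+\int_{(0,s]\times\R}q(u/\lambda)\,\widetilde N(ds',du) \]
has the law of $(M_{\lambda s})_{s\ge0}$. The key observation is that both $\sqrt\lambda$ and $|q(u/\lambda)|$ are convex functions of $1/\lambda$.

Put $\eta=\delta^2/t$, so that $t-\eta$ is the harmonic mean of $t+\delta$ and $t-\delta$, and let
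\[ \bar M=\tfrac12(M^{t+\delta}+M^{t-\delta}),\qquad \hat M=\tfrac12(M^{t+\delta}-M^{t-\delta}). \]
By convexity, the Gaussian coefficient and the jumps of $\bar M$ have the same sign as those of $M^{t-\eta}$ and are at least as large in modulus. With the parallelogram law we get
\begin{equation}\label{par}
(t-\eta)\Sigma^2\le\E[\bar M_1^2]=t\Sigma^2-\E[\hat M_1^2].
\end{equation}
In particular $\E[\hat M_1^2]\le\eta\Sigma^2$. The same argument applies to any two speeds $0<a<b$ and gives
\begin{equation}\label{dist}
\E\big[(M^b_1-M^a_1)^2\big]\le\Sigma^2(b-a)^2/a.
\end{equation}
For a L\'evy process $M'$ independent of $Y$ define
\[ w[M'](x)=\sup_{\tau\le1}\E\left[e^{-rt\tau}f(x+M'_\tau+td\tau+Y_{t\tau})\right]. \]
Then $w[M']\in\cC$ and $w[M^t]=v(t)$. We abbreviate $\psi=w[M^{t-\eta}]$.

\emph{Step 2: we prove (\ref{lip}) and}
\begin{equation}\label{step2}
v(t+\delta)+v(t-\delta)\ge2w[\bar M]-C\delta^2\rho(t).
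\end{equation}
Let $N_s$ be the number of jumps of $Y$ up to time $ts$, and for $|\beta|\le\delta$ put
\[ Z_s(\beta)=(1+\beta/t)^{N_s}e^{-\beta(\Lambda+r)s}. \]
This factor changes the rate of $N$ from $t\Lambda$ to $(t+\beta)\Lambda$, and the discount rate from $tr$ to $(t+\beta)r$. Put $\bar X_s=x+\bar M_s+tds+Y_{ts}$, $G_s=\hat M_s+\delta ds$ and $Z^\pm=Z(\pm\delta)$. Then
\[ v(t\pm\delta,x)=\sup_{\tau\le1}\E\left[e^{-rt\tau}Z^\pm_\tau f(\bar X_\tau\pm G_\tau)\right]. \]
For $s\le1$ we have $Z_s\le C2^{N_1}$ and, with $\Lambda'=\Lambda+r$,
\begin{align*}
|\partial_\beta Z_s|&\le C2^{N_1}(N_1/t+\Lambda'),\\
|\partial^2_\beta Z_s|&\le C2^{N_1}\big(N_1(N_1-1)/t^2+\Lambda'N_1/t+\Lambda'^2\big).
\end{align*}
As $N_1$ is Poisson with mean $t\Lambda\le C$, (\ref{big}) shows that these three bounds have expectations at most $C$, $Ct^{-1/4}$ and $Ct^{-1/2}$. The process $G$ is independent of $N$, and by Doob's inequality $\E[\sup_{s\le1}G_s^2]\le C\delta^2\rho(t)$. Writing $f^\pm=f(\bar X\pm G)$, we have pathwise
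\begin{align*}
|Z^+f^+-Z^-f^-|&\le|Z^+-Z^-|+2Z^-|G|,\\
Z^+f^++Z^-f^-&\ge2f(\bar X)-G^2-|Z^++Z^--2|-|Z^+-Z^-|\,|G|.
\end{align*}
Only the second line uses semiconvexity. Since $t^{-1/2}\le\rho(t)\le C/t$, the first line gives (\ref{lip}) and the second gives (\ref{step2}).

\emph{Step 3: we prove}
\begin{equation}\label{step3}
w[\bar M]\ge\psi-\eta\Sigma^2/2.
\end{equation}
This is an instance of the known principle that larger jumps raise the price of a convex claim, cf.\ \cite{ET}. Let $L_1$ and $L_2$ be the generators of $\bar M$ and $M^{t-\eta}$. For convex $\phi$, the expression $\phi(x+y)-\phi(x)-y\phi'(x)$ is non-decreasing in $|y|$ on each halfline. So Step 1 gives $L_1\phi\ge L_2\phi$. Applying this to $\phi(x)+x^2/2$ and using (\ref{par}), we find $(L_1-L_2)\phi\ge-\eta\Sigma^2/2$ for smooth $\phi\in\cC$.

Let $Q^1$ and $Q^2$ be the discounted semigroups of the two stopping problems. From $Q^1_s-Q^2_s=\int_0^sQ^1_b(L_1-L_2)Q^2_{s-b}\,db$ and mollification we get
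\[ Q^1_s\phi\ge Q^2_s\phi-s\eta\Sigma^2/2\qquad\text{for all }\phi\in\cC. \]
Backward induction, which stays in $\cC$, proves (\ref{step3}) when stopping is restricted to a finite deterministic grid. Now let the mesh tend to zero.

\emph{Step 4: we prove}
\begin{equation}\label{step4}
\|P_a(v(t)-\psi)^+\|\le C\eta\Sigma\big(1+(a+t)^{-1/2}\big).
\end{equation}
By (\ref{dist}) and Doob's inequality,
\[ \|v(t)-\psi\|\le\E\Big[\sup_{s\le1}|M^t_s-M^{t-\eta}_s|\Big]\le C\eta\Sigma t^{-1/2}. \]
This settles the case $a\le t$. For $a>t$, note that $M^t$ has the law of $(M^{t-\eta}_s+M'_{\eta s})_s$, with $M'$ an independent copy of $M$. By Jensen's inequality, replacing $M'_{\eta\tau}$ with $M'_\eta$ lowers the expected payoff by at most $\eta\Sigma^2/2$. Conditioning on $M'$ then gives
\[ v(t,x)-\psi(x)\le\E[\psi(x+M_\eta)]-\psi(x)+\eta\Sigma^2/2=:\chi(x). \]
Also $\chi\ge0$, again by Jensen's inequality. As $X_a$ is the sum of $M_a$ and an independent variable, and $\psi$ is $1$-Lipschitz, (\ref{dist}) yields
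\[ P_a\chi\le\E|M^{a+\eta}_1-M^a_1|+\eta\Sigma^2/2\le\eta\Sigma a^{-1/2}+\eta\Sigma^2/2. \]
This proves (\ref{step4}). By (\ref{step2}) and (\ref{step3}) we have $(\Delta_\delta v(t))^-\le2(v(t)-\psi)^++C\delta^2\rho(t)$, and (\ref{sc}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n$ is large, and we take $h=1/(n-r)$ and $k=k(n)$. Then $|kh-T|\le C/n$. By (\ref{VU}) and (\ref{lip}) it suffices to estimate $U_k-v_k$. After enlarging $[\Tl,\Tu]$ we may assume that it contains $kh$.

Ad (i). By (\ref{sc}) with $a=0$, each $v(\cdot,x)$ is locally semiconvex on $(0,\infty)$, uniformly in $x$. In particular Lemma \ref{lem_rec} applies. The second derivative of $v(\cdot,x)$ is a measure with non-negative singular part. It is therefore bounded below by $-\zeta(s,x)\,ds$, where
\[ \zeta(s)=\liminf_{m\to\infty}m^2(\Delta_{1/m}v(s))^-. \]
Hence
\[ D_j=\int_{(j-1)h}^{jh}\big(v'(jh)-v'(s)\big)\,ds\ge-\int_{(j-1)h}^{jh}(s\wedge h)\zeta(s)\,ds. \]
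Let $i=k-j+1$ and $s\in((j-1)h,jh)$. Then $ih+s\ge\Tl$, and $\E[T_i^{-1/2}]\le C(ih)^{-1/2}$. So Fatou's lemma and (\ref{sc}) give
\[ R^i\zeta(s)\le C\rho(s)\big(1+\E[(T_i+s)^{-1/2}]\big)\le C\rho(s). \]
Summing over $j$ we arrive at
\begin{equation}\label{neg}
\sum_{j=1}^kR^{k-j+1}D_j^-\le C\int_0^{kh}(s\wedge h)\rho(s)\,ds\le Ch\left(1+\int_h^1\frac{\Sigma(\eps)}{\eps}\,d\eps\right).
\end{equation}
If $\sigma=0$, then (D) and (\ref{low}) give $U_k\ge v_k-Ch$. If $\sigma>0$, then (\ref{neg}) loses a logarithm, and the bound $U_k\ge v_k-Ch$ is Lemma \ref{lem_gauss} in the Appendix.

For the bound in $\|\cdot\|_*$ put $\mathcal R(s,t)=v(s)-v(t)-(s-t)v'(t)$. We claim that
\begin{equation}\label{taylor}
\|\mathcal R(s,t)\|_*\le C(s-t)^2\qquad\text{for }s\ge0,\ t\in[\Tl/4,\Tu].
\end{equation}
Since $v$ and $v'(t)$ are bounded, we need only consider $s\in[\Tl/8,2\Tu]$. There $\mathcal R\ge-C(s-t)^2$ by semiconvexity. The inequality $g^\delta(s)\le g^\delta(s-\delta)$ from Lemma \ref{lem_g} reads
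\[ \Delta_\delta v(s)\le(Q_\delta-I)\big(v(s)-v(s-\delta)\big). \]
Let $\phi\ge0$ be a translate of a fixed function in $C_c^\infty$ that equals $1$ on $[0,1]$. Then
\[ \int\phi\,\Delta_\delta v(s)\,dx\le\delta\|A^*\phi\|_{L^1}\|v(s)-v(s-\delta)\|\le C\delta^2. \]
So $s\mapsto\int\phi\,v(s)\,dx$ is semiconcave, and $\int\phi\,\mathcal R\,dx\le C(s-t)^2$. With the pointwise lower bound this proves (\ref{taylor}). From (\ref{info}) and $\E[T_k]=kh$ we now get
\begin{equation}\label{L1}
\|(U_k-v_k)^+\|_*\le\E\|\mathcal R(T_k,kh)\|_*\le Ch\qquad\text{for }kh\in[\Tl/4,\Tu].
\end{equation}

Finally fix $x$. A semiconvex function has a second order Taylor expansion at almost every point. As $v$ is bounded, for almost every $T$ there are thus finite $p$ and $\Theta$ with
\begin{equation}\label{touch}
v(s,x)\le v(T,x)+p(s-T)+\Theta(s-T)^2\qquad\text{for all }s\ge0.
\end{equation}
For any such $T$, (\ref{info}) gives $U_k(x)\le v(T,x)+O(1/n)$.

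Ad (ii). Only the upper bound remains. Assume (R) first, and let $\nu(t)$ be the norm of $P_t$ as an operator from $\|\cdot\|_*$ to $\|\cdot\|$. It is non-increasing in $t$. Let $X^0$ be $X$ with the jumps of modulus at least $1$ removed. For $t\le1$, Fourier inversion and Chebyshev's inequality show that $X^0_t$ has a density with
\[ p^0_t(y)\le2\|p^0_{t/2}\|\,\PP\big(|X^0_{t/2}|\ge|y|/2\big)\le\frac{C}{1+y^2}\int_\R e^{-t\re\Psi(z)/2}\,dz. \]
Hence $\nu(t)\le C\int e^{-t\re\Psi(z)/2}\,dz$, and $\int_0^1\nu(t)\,dt<\infty$ by (R). The points $T_i$ have intensity $1/h$, so
\begin{equation}\label{nu}
mh\,\E[\nu(T_m)]\le h\sum_{i=1}^m\E[\nu(T_i)]\le\int_0^1\nu(t)\,dt+mh\,\nu(1)\le C\qquad\text{for }m\le k.
\end{equation}
Let $l=\lfloor k/2\rfloor$. Iterating (\ref{up}) gives
\[ (U_k-v_k)^+\le R^{k-l}(U_l-v_l)^++\sum_{j=l+1}^kR^{k-j+1}D_j^+. \]
Here $\|(U_l-v_l)^+\|_*\le Ch$ by (\ref{L1}), and $\|D_j\|_*\le Ch^2$ by (\ref{taylor}). By (\ref{nu}) the right hand side is at most $Ch$.

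Now assume (L). As $\sigma>0$ implies (R), we may take $\sigma=0$. Lemma \ref{lem_LY} in the Appendix gives $\sum_{j\le k}R^{k-j+1}D_j\le Ch$. Adding (\ref{neg}) we get $\sum_{j\le k}R^{k-j+1}D_j^+\le Ch$, and (\ref{up}) finishes the argument.

Ad (iii). Put $\eps=n^{-1/2}$ and $m=\omega(\eps)+\eps\|f\|$. Mollifying $f$ at scale $\eps$ changes $f$, $v$ and $V^{(n)}_k$ by at most $m$. So we may assume that $\|f\|+\|f'\|\le Cm/\eps$ and $\|f''\|\le Cm/\eps^2$. Then $f/(Cmn)\in\cC$, and (i) gives $e_n\ge-Cm$ by homogeneity. By (\ref{lip}) and boundedness, $\|v(s)-v(T)\|\le Cm\eps^{-1}|s-T|$ for all $s\ge0$. As $\E|T_k-T|\le C\eps$, (\ref{info}) and (\ref{VU}) give $e_n\le Cm$.
\end{proof}

\begin{remark}\label{rem}
\begin{itemize}
\item[(i)] Theorem \ref{main} also holds for Carr's original algorithm, in which one may stop at any time up to $T_k$ and $h=1/n$. Indeed $Rf\ge f-c_0h$ by (\ref{c0}), so postponing exercise to the next grid point costs at most $c_0h$. Carr's value therefore lies between $U_k$ and $U_k+c_0h$.
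\item[(ii)] For $\sigma=0$, condition (D) was used only in (\ref{neg}). Under (M) alone, and hence for every meromorphic process, all the bounds hold with the additional factor $1+\int_{1/n}^1\Sigma(\eps)\eps^{-1}d\eps=o(\log n)$ in that case. Condition (D) can fail only for pure jump processes of Blumenthal--Getoor index $2$. We do not know whether the factor is needed for them.
\end{itemize}
\end{remark}

\section{Example: the American put in meromorphic and related models}\label{sec_put}

In this section $f(x)=(K-e^x)^+$. The L\'evy density of a meromorphic process is a positive mixture of exponentials on each halfline, so (M) always holds. Here is how the other conditions work out in some familiar models.

In the \emph{$\beta$-class} of \cite{Kuz} the L\'evy density is of order $|y|^{-\lambda_1}$ and $|y|^{-\lambda_2}$ on the two sides of the origin, with $\lambda_i\in(0,3)$. So (D) holds throughout the class, and (R) holds if $\sigma>0$ or $\max\lambda_i>2$. The \emph{variance gamma} and \emph{CGMY} processes satisfy (M) and (D), and the latter satisfy (R) if $Y>1$. Every \emph{jump diffusion}, meaning that $\sigma>0$ and $\Pi$ is finite, satisfies (M), (D) and (R).

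The \emph{normal inverse Gaussian} process satisfies (M) and (D) but not (R). In the usual parametrisation its density $p_t(y)$ is a constant multiple of
\[ t\,e^{\delta t\sqrt{\alpha^2-\beta^2}+\beta(y-\mu t)}K_1(\alpha u)/u,\qquad u=\sqrt{\delta^2t^2+(y-\mu t)^2}. \]
Since $u\ge\delta t$, $|\partial_tu|\le C$ and $|K_1'(z)|\le(1+1/z)K_1(z)$, we have $|\partial_t\log p_t|\le C/t$ for $t\le1$. So (L) holds, and the error is uniformly $O(1/n)$ in this model as well.

For CGMY processes with $0<Y\le1$, and in the $\beta$-class with $\max\lambda_i>1$, the exceptional set of expiry dates in Theorem \ref{main} (i) has at most one point. This follows from the next result.

\begin{proposition}\label{interior}
Assume (M) and (D), and that $\re\Psi(z)\ge c|z|^\alpha$ for large $|z|$ and some $\alpha>0$. Assume also that $\Pi$ has a $C^4$ density on $\R\setminus\{0\}$ whose first four derivatives are integrable at infinity. Then for every $x$ we have $e_n(x)=O(1/n)$ for all $T>0$, except possibly $T=t^*(x):=\sup\{t\,|\,x\in\cS(t)\}$.
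\end{proposition}

\begin{proof}
We first show that for each $\varrho\in(0,1)$ the density $p_a$ of $X_a$ satisfies
\begin{equation}\label{off}
\sup_{a\le1}\int_{|y|>\varrho}|\partial_a^2p_a(y)|\,dy<\infty,\qquad \sup_{a\ge\varrho}\|\partial_a^2p_a\|_{L^1}<\infty.
\end{equation}
Use a smooth cutoff to split $X$ into two independent parts. The first has exponent $\Psi_\eps$, densities $p^\eps_a$ and jumps in $[-\eps,\eps]$. The second is compound Poisson, of rate $\Lambda$ and with jump density in the Sobolev space $W^{4,1}$. Then $p_a=e^{-a\Lambda}p^\eps_a+p^\eps_a*k_a$, where $a\mapsto k_a$ is smooth on $[0,1]$ with values in $W^{4,1}$. Letting the generator act on $k_a$, we see that $\partial_a^2(p^\eps_a*k_a)$ is bounded in $L^1$.

For $a\le1$ and $\theta=\pm\eps^{-1}\log(e/a)$, the L\'evy--Khintchine formula gives
\[ \re\Psi_\eps(z-\ii\theta)\ge\frac ae\re\Psi_\eps(z)-\frac{C_\eps}a,\qquad|\Psi_\eps(z-\ii\theta)|\le C_\eps\frac{1+z^2}{a^2}. \]
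Fourier inversion of $e^{\theta y}p^\eps_a(y)$ now yields
\[ |\partial_a^jp^\eps_a(y)|\le C_\eps a^{-4-10/\alpha}(a/e)^{|y|/\eps}\qquad\text{for }j\le2. \]
Choosing $\eps<\varrho/(4+10/\alpha)$ proves (\ref{off}) for $a\le1$. The semigroup property deals with $a>1$.

It suffices to verify (\ref{touch}). If $T<t^*(x)$, then $v(\cdot,x)$ is constant near $T$. If $T>t^*(x)$, choose $\varrho$ such that $[x-\varrho,x+\varrho]$ does not meet $\cS(s)$ for $s\ge T-2\varrho>0$. By Lemma \ref{lem_g} we may replace $g^\delta(s)$ in (\ref{eep}) with $g^\delta(s)\mathbf 1_{\cS(s)}$. For each $s$ consider the function
\[ t\mapsto\mathbf 1_{\{t>s\}}Q_{t-s}\big[g^\delta(s)\mathbf 1_{\cS(s)}\big](x),\qquad|t-T|<\varrho. \]
It is continuous. By (\ref{off}) its second derivative is bounded, apart from a bounded jump of the first derivative at $t=s$. These bounds are uniform in $s$ and $\delta$. Integrating over $s$, we find that $v(\cdot,x)$ has a Lipschitz derivative near $T$, which gives (\ref{touch}).
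\end{proof}

Our last result shows three things. The order $1/n$ is optimal. Theorem \ref{main} (ii) needs a smoothing condition, and the order $n^{-1/2}$ which Theorem \ref{main} (iii) gives for Lipschitz payoffs is attained. Condition (M) cannot be dropped.

\begin{proposition}\label{sharp}
\begin{itemize}
\item[(i)] Let $X$ satisfy (M) and have unbounded variation, let $r\ge0$ and $x=\log K$. For all $T$ in a set of positive measure,
\[ \limsup_{n\to\infty}n\left(V^{(n)}_{k(n)}(x)-v(k(n)/n,x)\right)<0. \]
\item[(ii)] Let $r=0$, and let $X$ be a compound Poisson process plus a drift $d\ne0$ such that $e^X$ is a martingale. Then for every $T>0$,
\[ \liminf_{n\to\infty}\sqrt n\,e_n(\log K-dT)>0. \]
This includes members of the $\beta$-class with $\sigma=0$ and $\lambda_1,\lambda_2<1$.
\item[(iii)] Let $r=\sigma=0$, $1<p<2$ and $\Pi=\sum_{j\ge1}\eps_j^{-p}\delta_{\eps_j}$ with $\eps_j=2^{-j!}$, and let $e^X$ be a martingale. For $T=1$ and $k(n)=n$ we have $\|e_n\|_*\ge c\,n^{-1/p}/\log n$ for infinitely many $n$.
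\end{itemize}
\end{proposition}

\begin{proof}
Ad (i). As $f\ge0$, comparing the two recursions and using (\ref{info}) gives
\[ V^{(n)}_k\le\left(\frac{e^{-r/n}}{1-r/n}\right)^k\E[v(T_k)],\qquad h=\frac1{n-r}. \]
The prefactor is $1+r^2T/(2n)+o(1/n)$, and $kh=k/n+rT/n+o(1/n)$. So wherever $v(\cdot,x)$ has a second order expansion, the upper limit in question is at most
\[ \frac T2e^{-rT}\partial_T^2\big(e^{rT}v(T,x)\big). \]
Suppose this were non-negative almost everywhere. Then the semiconvex function $e^{rt}v(t,x)$ would be convex. As $v(0,x)=0$, the ratio $v(t,x)/t$ would stay bounded as $t\downarrow0$.

On the other hand, let $\phi_\eps=\frac12(\sqrt{u^2+\eps^2}-\eps+u)$ with $u(y)=K-e^y$. Then $\phi_\eps\le f$ and $\phi_\eps(x)=0$, so $\liminf_{t\downarrow0}v(t,x)/t\ge A\phi_\eps(x)$. Since $\sigma>0$ or $\int_{|y|<1}|y|\,\Pi(dy)=\infty$, we have $A\phi_\eps(x)\to\infty$ as $\eps\downarrow0$. This is a contradiction.

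Ad (ii). By Jensen's inequality $P_tf\ge f$. Hence $v(t)=P_tf$ and $V^{(n)}_k=\E[v(T_k)]$. Let $x=\log K-dT$ and expand $P_tf(x)$ according to the number of jumps. All terms are locally semiconvex in $t$, with summable constants. The term without jumps, $e^{-t\Pi(\R)}f(x+dt)$, has a convex corner at $t=T$. So for some $b\in\R$,
\[ v(s,x)\ge v(T,x)+b(s-T)+c|s-T|-C(s-T)^2\qquad\text{for all }s\ge0. \]
Now put $s=T_k$ and use $\E|T_k-T|\sim\sqrt{2T/(\pi n)}$.

Ad (iii). As in (ii), $e_n=\E[P_{T_n}f]-P_1f$. From $f(x)\le K^2e^{-x}$ and $|f(x)-K|\le e^x$ we get $|e_n(x)|\le Ce^{-|x|}$ for large $n$. Therefore
\[ \|e_n\|_{L^1}\le C\|e_n\|_*\log n+C/n. \]
As $f''-f'=K\delta_{\log K}$, taking Fourier transforms gives
\[ |z^2+\ii z|\,\|e_n\|_{L^1}\ge K\left|(1+\Psi(z)/n)^{-n}-e^{-\Psi(z)}\right|. \]
Take $z=2\pi/\eps_j$ and let $j\to\infty$. Then $\re\Psi(z)\le z^2\sum_{i>j}\eps_i^{2-p}\to0$, while $|\Psi(z)|\sim2\pi\eps_j^{-p}$. For $n=\lfloor|\Psi(z)|^2\rfloor$ we have $|1+\Psi(z)/n|^{-n}\le2^{-1/2}$, whereas $|e^{-\Psi(z)}|\to1$. So $\|e_n\|_{L^1}\ge cz^{-2}\ge cn^{-1/p}$.
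\end{proof}

\appendix
\section{Two estimates used in the proof of Theorem \ref{main}}\label{app}

Throughout this Appendix (M) holds, $f\in\cC$, $h$ is small and $t=kh\le\Tu$. We compare both $v_k$ and $U_k$ with the solution of the linear recursion
\[ W_0=f,\qquad W_k=RW_{k-1}+\Gamma_k. \]
By Lemma \ref{lem_rec},
\begin{equation}\label{W}
W_k=R^kf+\lim_{\delta\downarrow0}h\sum_{j=1}^kR^{k-j+1}g^\delta(jh)=v_k+\sum_{j=1}^kR^{k-j+1}D_j.
\end{equation}

Suppose that (L) holds. Since $P_a=(P_{a/m})^m$, we may enlarge $\kappa$ to an integer such that $a^\kappa Q_a$ is non-decreasing on $(0,6\Tu]$. For $a<b$ in this interval it follows that $\|Q_b-Q_a\|\le2\kappa(b-a)/a$. Consequently
\begin{equation}\label{ana}
\|A^jQ_a\|\le C(1+a^{-j})\qquad\text{for }a>0,\ j=1,2.
\end{equation}

\begin{lemma}\label{lem_LY}
Assume (L) and put $t'=(k-\kappa)^+h$. Then
\begin{equation}\label{shift}
W_k\le v(t')+R^kf-Q_{t'}f+Ch.
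\end{equation}
If $t\ge\Tl$, then $\sum_{j\le k}R^{k-j+1}D_j\le Ch$.
\end{lemma}

\begin{proof}
Put $F(a)=\int_0^aQ_s\,ds$ and
\[ B_j=\E[F(T_j)]=h\sum_{i=1}^jR^i,\qquad B'_j=F((j-\kappa)^+h). \]
Let $0\le\phi\le c_0$. As $a^{\kappa+1}Q_a\phi$ is non-decreasing, $F(a)\phi$ is a convex function of $a^{-\kappa}$. So for $0<b\le\Tu$,
\[ F(a)\phi\ge F(b)\phi+\frac b\kappa\big(1-(b/a)^\kappa\big)Q_b\phi-C\mathbf 1_{\{a>2\Tu\}}. \]
For $\kappa<j\le k$ take $a=T_j$ and $b=(j-\kappa)h$. We have
\[ \E[T_j^{-\kappa}]=\frac{h^{-\kappa}}{(j-1)\cdots(j-\kappa)}\le b^{-\kappa}, \]
and $\PP(T_j>2\Tu)$ is exponentially small in $1/h$. Hence $B_j\phi\ge B'_j\phi-Ch^2$. For $j\le\kappa$ this is trivial. Moreover, (\ref{ana}) gives $\|F(a)-F(t)-(a-t)Q_t\|\le C(a-t)^2/t$ for all $a>0$, so that $\|B_k-B'_k\|\le Ch$.

The functions $g_i=g^\delta((k-i+1)h)$ are non-decreasing in $i$. Summation by parts therefore gives
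\begin{multline*}
\sum_{i=1}^k(B_i-B_{i-1})g_i-\sum_{i=1}^k(B'_i-B'_{i-1})g_i\\
=(B_k-B'_k)g_k-\sum_{j=1}^{k-1}(B_j-B'_j)(g_{j+1}-g_j)\le Ch.
\end{multline*}
The first sum on the left is the one under the limit in (\ref{W}). By monotonicity of $g^\delta$, the second is at most $\int_0^{t'}Q_ag^\delta(t'-a)\,da$. Letting $\delta\downarrow0$ and using (\ref{eep}) proves (\ref{shift}). If $t\ge\Tl$, then (\ref{ana}) and Taylor's formula give $\|R^kf-Q_{t'}f\|\le Ch$. As $v(t')\le v_k$, the last claim follows from (\ref{W}).
\end{proof}

\begin{lemma}\label{lem_gauss}
If $\sigma>0$ and $kh\in[\Tl,\Tu]$, then $U_k\ge v_k-Ch$.
\end{lemma}

\begin{proof}
\emph{Step 1: kernel estimates.} Write the density of $X_a$ as $p_a=\gamma_a*\vartheta_a$, where $\gamma_a$ is the $N(0,\sigma^2a)$ density and $\vartheta_a$ is the law of the remaining part of $X_a$. The function $\log p_a(y)+y^2/(2\sigma^2a)$ is convex, being the logarithm of a Laplace transform. With $\ell=p_a'/p_a$ this gives
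\[ \frac{p_a''}{p_a}\ge\ell^2-\frac1{\sigma^2a},\qquad\frac{p_a(y-z)}{p_a(y)}\ge1-z\ell(y)-\frac{z^2}{2\sigma^2a}. \]
Inserting these in the forward equation, we find
\[ \frac{\partial_ap_a}{p_a}\ge\frac{\sigma^2}2\ell^2-\mu\ell-C(1+1/a)\ge-C(1+1/a). \]
So (L) holds and Lemma \ref{lem_LY} is available.

Let $a\le2\Tu$, and let $\Pi_a$ be the restriction of $\Pi$ to $\{|y|>\sqrt a\}$. Its mass is at most $C/a$. The drift obtained by compensating only the other jumps is at most $C/\sqrt a$ in modulus. We claim that for $|z|\le\sqrt{2a}$ and $b\in[a,4a]$,
\begin{equation}\label{ker}
a|A^*\gamma_{a/4}(\,\cdot+z)|\le C\gamma_{a/2}*(\delta_0+a\Pi_a)\le Cp_b.
\end{equation}
The first inequality follows by applying Taylor's formula to the jumps of modulus at most $\sqrt a$. For the second, note that the larger jumps up to time $b$ have a law bounded below by $c(\delta_0+a\Pi_a)$. The drift and the compensated smaller jumps add up to at most $C\sqrt a$ in modulus, with probability at least $1/2$. Finally, $\gamma_b$ shifted by at most $C\sqrt a$ dominates $c\gamma_{a/2}$.

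Now put $H(a)=AQ_af+c_0e^{-ra}$. As $P_af$ is a smooth member of $\cC$, we have $H\ge0$. Also $H(a+b)=Q_bH(a)$, and integrating against a test function shows that $\|H(a)\|_*\le C$ for all $a>0$. We have $\partial_a^2H(a)=A^2Q_{a/2}H(a/2)$, and the kernel of $A^2Q_{a/2}$ is
\[ e^{-ra/2}(A^*\gamma_{a/4})*(A^*\gamma_{a/4})*\vartheta_{a/2}. \]
Using (\ref{ker}) twice, and $p_{2b}*\vartheta_{a/2}\le Cp_{2b+a/2}$, we obtain
\begin{equation}\label{har}
a^2|\partial_a^2H(a,x)|\le CH(b,y)\qquad\text{for }a\le2\Tu,\ b\in[3a,9a],\ |x-y|\le\sqrt{2a}.
\end{equation}

\emph{Step 2: a maximal function.} Define
\[ H^*=\sup_{a\le3\Tu}H(a),\qquad\Phi=1+(H^*)^{2/3}+\sum_{i\ge0}2^{-i/2}H(2^ih). \]
We claim that $\|\Phi\|_*\le C$. Only the middle term needs an argument. We use the maximal ergodic inequality (Section VIII.7 in \cite{DS}): if $(S_b)$ is a strongly measurable semigroup of positive contractions of $L^1(\varpi)$ which also contracts $L^\infty(\varpi)$, then for $\psi\ge0$
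\[ \varpi\left(\sup_{a>0}\frac1a\int_0^aS_b\psi\,db>\lambda\right)\le\frac2\lambda\int\psi\,d\varpi. \]
Given a unit interval $I$, let $I'$ be its $1$-neighbourhood and define $\varpi$ by
\[ \int\psi\,d\varpi=\int_0^\infty e^{-s}\int_{I'}P_s\psi\,dy\,ds. \]
Then $S_b=e^{-b}Q_b$ is such a semigroup, $\varpi\ge c\,dy$ on $I$, and $\int H(\delta)\,d\varpi\le C$ for all $\delta>0$. By (L), for $\delta\le a\le3\Tu$,
\[ H(a)\le\frac Ca\int_a^{2a}H(b)\,db\le\frac Ca\int_0^{2a}S_bH(\delta)\,db. \]
Letting $\delta\downarrow0$, we see that $I\cap\{H^*>\lambda\}$ has Lebesgue measure at most $C/\lambda$. This proves the claim.

\emph{Step 3: we prove that for all $k$ with $t=kh\le\Tu$,}
\begin{equation}\label{onS}
W_k\le f+C_1hR^k\Phi\qquad\text{on }\cS(t).
\end{equation}
This is trivial for $k=0$. Let $k\ge1$, $x\in\cS(t)$ and $|y-x|\le\sqrt t$. As $Q_tf(x)\le f(x)$, we have $\int_0^tH(a,x)\,da\le c_0t$. By (\ref{har}), $t^2|\partial_a^2H(a,x)|\le CH^*(y)$ for $a\in[t/2,t]$. Apply the interpolation inequality
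\[ \|G'\|+\|G''\|\le C\|G\|^{1/3}(\|G\|+\|G'''\|)^{2/3} \]
on $[1/2,1]$ to $G(u)=t^{-1}\int_0^{tu}H(a,x)\,da$. This gives
\begin{equation}\label{interp}
H(a,x)+t|\partial_aH(a,x)|\le C\Phi(y)\qquad\text{for }a\in[t/2,t].
\end{equation}
Next, for $a\in[t/2,2\Tu]$ take $b=2^ih\in[3a,6a]$ in (\ref{har}). This gives $a^2|\partial_a^2H(a,x)|\le C(a/h)^{1/2}\Phi(y)$. It follows that for every $s>0$,
\[ \int_t^sH(a,x)\,da\le(s-t)H(t,x)+C\Phi(y)\left(\frac{(s-t)^2}t+\frac{|s-t|^3}{t^2}\sqrt{\frac{s+t}h}\right). \]
Indeed, for $s\in[t/2,2\Tu]$ this is Taylor's formula. For $s<t/2$ the left hand side is non-positive, while the right hand side is non-negative by (\ref{interp}). For $s>2\Tu$ the left hand side is at most $2+c_0s$.

With $s=T_k$, the right hand side has expectation at most $Ch\Phi(y)$. Also $\int_{t'}^tH(a,x)\,da\le Ch\Phi(y)$. This follows from (\ref{interp}) if $k\ge2\kappa$, and from the bound $c_0t$ otherwise. Hence
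\[ R^kf(x)-Q_{t'}f(x)=\E\int_{t'}^{T_k}\big(H(a,x)-c_0e^{-ra}\big)\,da\le Ch\Phi(y). \]
As $v(t',x)=f(x)$, (\ref{shift}) gives $W_k(x)\le f(x)+Ch\Phi(y)$. The kernel $R^k(x,dy)$ gives mass at least $c$ to $\{|y-x|\le\sqrt t\}$, because $\PP(T_k\le2t)\ge1/2$ and $p_a\ge c\gamma_{a/2}$ by (\ref{ker}). Integrating over $y$ proves (\ref{onS}).

\emph{Step 4: $U_k\ge W_k-Ch$.} By (\ref{rec}),
\[ W_k-U_k\le R\left(W_{k-1}-U_{k-1}+c_0h\mathbf 1_{\cS(kh)}\right). \]
On $\cS(kh)\subset\cS((k-1)h)$ we bound the expression in brackets using (\ref{onS}) and $U_{k-1}\ge f$. Induction then gives $W_k-U_k\le c_0h+C_1hR^k\Phi$. Since $\sigma>0$, condition (R) holds, and so does (\ref{nu}), whose proof used nothing else. With Step 2 we get $R^k\Phi\le C$ for $kh\ge\Tl$.

\emph{Step 5: $W_k\ge v_k-Ch$.} Let $l=\lfloor k/2\rfloor$ and $m=k-l$. For $j>l$ we have $D_j\ge-Ch^2$ by Proposition \ref{semi}. So (\ref{W}) gives
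\[ W_k-v_k\ge R^m(W_l-v_l)-Ch. \]
By (\ref{W}) and (\ref{eep}), $W_l-v_l$ is the bounded pointwise limit, as $\delta\downarrow0$, of
\[ (R^l-Q_{lh})f+h\sum_{j=1}^lR^{l-j+1}g^\delta(jh)-\int_0^{lh}Q_{lh-s}g^\delta(s)\,ds. \]
By Lemma \ref{lem_g} this is at least
\[ (R^l-Q_{lh})f-c_0h+\sum_{j=1}^{l-1}\int_{jh}^{(j+1)h}\big(R^{l-j+1}-Q_{lh-s}\big)g^\delta(s)\,ds. \]
From (\ref{ana}) we get $\|AR^m\|+\|A^2R^m\|\le C$. Taylor's formula therefore gives $\|R^m(R^i-Q_a)\|\le Ch$ whenever $i\le k$ and $|a-ih|\le2h$. Thus $R^m(W_l-v_l)\ge-Ch$. Together with Step 4 this proves the lemma.
\end{proof}

\end{document}
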